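\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title{A short proof of the fractional div-curl estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\od}{\bigwedge\nolimits^1_{od}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\aleq}{\lesssim}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mazowiecka and Schikorra that
fractional div-curl quantities lie in the Hardy space
$\mathcal{H}^1(\R^n)$, for all $n \geq 1$, $s \in (0,1)$, and
$p \in (1,\infty)$. After one integration by parts, the Hardy space
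bound follows from H\"older's inequality and a single application of the
Hardy--Littlewood maximal theorem. No Sobolev or Poincar\'e inequality
and no Littlewood--Paley theory is used. The argument gives an explicit
dependence of the constant on $s$ and $p$, and it also yields the
localized estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By H\"older's inequality, the product of a vector field $F \in L^p$ and
a gradient $\nabla g \in L^{p'}$, $p' = \frac{p}{p-1}$, is integrable.
Coifman, Lions, Meyer, and Semmes \cite{CLMS} discovered that more is
true when $\div F = 0$ and $p \in (1,\infty)$: the product lies in the
Hardy space, and
\[
 \|F \cdot \nabla g\|_{\mathcal{H}^1(\R^n)}
 \leq C\, \|F\|_{L^p(\R^n)}\, \|\nabla g\|_{L^{p'}(\R^n)}.
\]
Compensation effects of this kind underlie the regularity theory of
harmonic maps, see \cite{Helein,Riviere}.

Mazowiecka and Schikorra \cite[Theorem~2.1]{MS} proved a nonlocal
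version, in which $\nabla g$ is replaced by the difference quotient
$d_s g(x,y) = |x-y|^{-s}(g(x)-g(y))$. They deduced a fractional Wente
lemma and regularity theorems for fractional harmonic maps. These tools
were later applied to partial regularity \cite{MPS} and to the
construction of nonlocal gauges \cite{DMS}. A variant for fields with
nonzero divergence was obtained by Kim, Nowak, and Sire \cite{KNS} with
the help of regularity theory for the fractional Laplacian.

The purpose of this note is to give an elementary proof of the theorem
of Mazowiecka and Schikorra, stated as Theorem~\ref{th:main} below.

\subsection*{The earlier proof}
The proof in \cite[Section~6]{MS} follows the scheme of \cite{CLMS}. To
estimate the average of $F \cdot d_s g$ against a bump function $\psi$
on $B(x,t)$, one tests the divergence condition with $\psi\,(g-c)$,
where $c$ is a mean value of $g$. H\"older's inequality with exponents
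$p$ and $p'$ on the ball would then lead to the maximal function of a
mere $L^1$-function, which is not integrable. One therefore shifts the
exponents by means of a Sobolev--Poincar\'e inequality. The one used in
\cite{MS} involves mixed norms. It is derived in
\cite[Appendix~C]{MS} from a Littlewood--Paley estimate, the Sobolev
embedding for Triebel--Lizorkin spaces, and a localization and
absorption argument.

\subsection*{The present proof}
Our observation is that for $s<1$ the exponents need not be shifted. We
choose $c = g(x)$, which does not depend on $t$. The integration by parts
then produces the product $F(y,z)\, d_s g(x,z)$, and $t$ appears only in
the kernel. One piece of this kernel is an ordinary average. The rest is
bounded, uniformly in $t$, by a kernel which decays like a power as the
ratio of the lengths $|x-z|$ and $|y-z|$ tends to $0$ or to $\infty$.
For this part H\"older's inequality in the three variables $(x,y,z)$ is
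enough.

The integration by parts is that of \cite{CLMS,MS}, apart from the
choice of $c$, and our term $I$ below is estimated essentially as the
term $II$ in \cite[Section~6]{MS}. Two other devices are classical:
regarding an approximate identity as a Calder\'on--Zygmund kernel
uniformly in $t$, see, e.g., \cite{RRT}, and Schur's test \cite{Schur}.
What is new, to our knowledge, is their combination in
Lemma~\ref{la:size}, which makes the Sobolev inequality unnecessary.

\subsection*{Outline of the article}
Section~\ref{s:statements} contains the notation, the statements, and
the two classical theorems that we quote. Theorem~\ref{th:main} is
proved in Section~\ref{s:proof}. In Section~\ref{s:local}, which is not
needed for Theorem~\ref{th:main}, we derive the localized estimate.

\section{Off-diagonal vector fields and div-curl estimates}
\label{s:statements}
We use the notation of \cite{MS}. An off-diagonal vector field is a
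measurable function $F\colon \R^n \times \R^n \to \R$. No symmetry is
assumed, and we always work with Borel representatives. We write
$L^p(\od \R^n)$ for the $L^p$-space of the measure
\[
 d\mu(y,z) := \frac{dy\, dz}{|y-z|^n},
\]
and we set
\[
 F \cdot G(y) := \int_{\R^n} F(y,z)\, G(y,z)\, \frac{dz}{|y-z|^n},
 \qquad
 \|F\|_p(y) := \brac{\int_{\R^n} |F(y,z)|^p\,
 \frac{dz}{|y-z|^n}}^{\frac1p}.
\]
Thus $\|F\|_{L^p(\od \R^n)}$ is the $L^p(\R^n)$-norm of the function
$\|F\|_p$. For $s \in (0,1)$ and a measurable $g\colon \R^n \to \R$ let
\[
 d_s g(y,z) := \frac{g(y)-g(z)}{|y-z|^s}.
\]
We write $g \in \dot{W}^{s,q}(\R^n)$ if $d_s g \in L^q(\od \R^n)$, so
that $W^{s,q} = L^q \cap \dot{W}^{s,q}$. The condition $\div_s F = 0$
means that
\begin{equation}\label{eq:divfree}
 \iint F\, d_s u\ d\mu = 0 \quad \text{for all } u \in C_c^\infty(\R^n).
\end{equation}

In each dimension we fix a nonnegative $\kappa \in C_c^\infty(B(0,1))$
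of integral one and put $\kappa_t := t^{-n}\kappa(\cdot/t)$. A function
$f \in L^1(\R^n)$ belongs to $\mathcal{H}^1(\R^n)$ if
\[
 \|f\|_{\mathcal{H}^1(\R^n)}
 := \int_{\R^n} \sup_{t>0} |\kappa_t * f(x)|\, dx < \infty.
\]
With $(\varphi)_B$ the mean value of $\varphi$ on $B$, we let
$[\varphi]_{BMO} := \sup_{x,t} t^{-n}\int_{B(x,t)}
|\varphi - (\varphi)_{B(x,t)}|$.

\begin{theorem}[Mazowiecka--Schikorra]\label{th:main}
Let $s \in (0,1)$ and $p \in (1,\infty)$. Suppose that
$F \in L^p(\od \R^n)$ satisfies $\div_s F = 0$ and that
$g \in \dot{W}^{s,p'}(\R^n)$. Then
$F \cdot d_s g \in \mathcal{H}^1(\R^n)$ and
\begin{equation}\label{eq:hardy}
 \|F \cdot d_s g\|_{\mathcal{H}^1(\R^n)}
 \leq C\, \|F\|_{L^p(\od \R^n)}\, \|d_s g\|_{L^{p'}(\od \R^n)}.
\end{equation}
Moreover, every $\varphi \in C_c^\infty(\R^n)$ satisfies
\begin{equation}\label{eq:bmo}
 \left|\int_{\R^n} \varphi\ F \cdot d_s g\right|
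 \leq C\, [\varphi]_{BMO}\, \|F\|_{L^p(\od \R^n)}\,
 \|d_s g\|_{L^{p'}(\od \R^n)}.
\end{equation}
One can take $C = C(n)\big(p' + \frac{1}{s(1-s)}\big)$.
\end{theorem}

\begin{remark}
In \cite{MS} the theorem is stated for $g \in W^{s,p'}(\R^n)$ and with
an unspecified constant $C(n,s,p)$. The proof below also applies to
$p = \infty$, $p' = 1$, if the $L^p$-norms are read as essential
suprema.
\end{remark}

For $\Omega \subset \R^n$, let $\|F\|_{L^p(\od \Omega)}$ be the
$L^p(\mu)$-norm of $F$ on
$(\Omega \times \R^n) \cup (\R^n \times \Omega)$. Our argument also
recovers \cite[Proposition~2.4]{MS}, the form of the estimate which is
used to prove H\"older regularity there.

\begin{proposition}[Localized estimate]\label{pr:local}
Under the assumptions of Theorem~\ref{th:main}, for every ball
$B(x_0,r)$ and every $\varphi \in C_c^\infty(B(x_0,r))$,
\[
\begin{split}
 \left|\int_{\R^n} \varphi\ F \cdot d_s g\right|
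 &\leq C(n,s,p) \brac{[\varphi]_{BMO} + r^{-n}\|\varphi\|_{L^1(\R^n)}}\\
 &\qquad \times \|F\|_{L^p(\od B(x_0,3r))}\,
 \|d_s g\|_{L^{p'}(\od B(x_0,3r))}.
\end{split}
\]
\end{proposition}

We quote two classical theorems, both of which are also used in
\cite{MS}. The first is the bound for the centered Hardy--Littlewood
maximal function $\mathcal{M}$, see \cite[Chapter~I, \S1]{Stein70}:
\begin{equation}\label{eq:HL}
 \|\mathcal{M} f\|_{L^p(\R^n)} \leq C(n)\, p'\, \|f\|_{L^p(\R^n)},
 \qquad 1 < p \leq \infty.
\end{equation}
The second is Fefferman's inequality, see \cite{FS} or
\cite[Chapter~IV, \S1]{Stein93}:
\begin{equation}\label{eq:duality}
 \left|\int_{\R^n} \varphi f\right|
 \leq C(n)\, [\varphi]_{BMO}\, \|f\|_{\mathcal{H}^1(\R^n)},
 \qquad \varphi \in L^\infty(\R^n),\ f \in \mathcal{H}^1(\R^n).
\end{equation}
It serves only to pass from Hardy space bounds to $BMO$ bounds and plays
no role in the proof of \eqref{eq:hardy}.

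\section{The Hardy space estimate: Proof of Theorem~\ref{th:main}}
\label{s:proof}
In this section the constants in $\aleq$ depend only on $n$. For
$x,y,z \in \R^n$ with $z \notin \{x,y\}$ we abbreviate
\[
 \rho := \frac{|x-z|}{|y-z|}.
\]
The divergence condition enters only through the following identity.

\begin{lemma}[Integration by parts]\label{la:parts}
Let $F$ and $g$ be as in Theorem~\ref{th:main}. Suppose that
$\|d_s g\|_{p'}(x) < \infty$, as is the case for almost every $x$. Then,
for all $\psi \in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:parts}
 \int_{\R^n} \psi\ F \cdot d_s g
 = \iint F(y,z)\, d_s g(x,z)\, \rho^s \brac{\psi(y)-\psi(z)} d\mu(y,z).
\end{equation}
\end{lemma}

\begin{proof}
The function $u := \psi\,(g-g(x))$ satisfies
\begin{equation}\label{eq:product}
 d_s u(y,z) = \psi(y)\, d_s g(y,z) - (g(x)-g(z))\, d_s\psi(y,z).
\end{equation}
Hence \eqref{eq:parts} is exactly \eqref{eq:divfree} for this $u$, and
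we only have to check that $u$ is an admissible test function.

The function $|\psi(z)|^{p'} + \|d_s\psi\|_{p'}^{p'}(z)$ is bounded,
because $\psi$ is bounded and Lipschitz. It is $O(|z|^{-n-sp'})$ at
infinity, because $\psi$ has compact support. So it is at most
$A\,|x-z|^{-n-sp'}$, with $A$ independent of $z$. Multiplying by
$|g(x)-g(z)|^{p'}$ and integrating in $z$, we see that
$u \in L^{p'}(\R^n)$ and that the last term of \eqref{eq:product} is in
$L^{p'}(\mu)$. Thus $d_s u \in L^{p'}(\mu)$. Now
$\kappa_\varepsilon * u \in C_c^\infty(\R^n)$, and
\[
 d_s(\kappa_\varepsilon * u)
 = \int_{\R^n} \kappa_\varepsilon(h)\, d_s u(\cdot-h,\cdot-h)\, dh
 \xrightarrow{\varepsilon \to 0} d_s u \quad \text{in } L^{p'}(\mu),
\]
since the translations $(y,z) \mapsto (y-h,z-h)$ preserve $\mu$ and act
continuously on $L^{p'}(\mu)$. As $F \in L^p(\mu)$, equation
\eqref{eq:divfree} passes to the limit.
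\end{proof}

Let $\mathcal{T}_x$ be the set of all $\psi$ such that, for some $t>0$,
\[
 \psi \in C_c^\infty(B(x,t)), \qquad |\psi| \leq t^{-n}, \qquad
 |\nabla\psi| \leq t^{-n-1}.
\]
We now bound the right-hand side of \eqref{eq:parts} for all
$\psi \in \mathcal{T}_x$ at once. Here $d_s g$ may be replaced by an
arbitrary vector field.

\begin{lemma}\label{la:size}
For any $F \in L^p(\od \R^n)$ and $G \in L^{p'}(\od \R^n)$ there is a
measurable function $H\colon \R^n \to [0,\infty]$ with
\[
 \|H\|_{L^1(\R^n)} \aleq \brac{p' + \frac{1}{s(1-s)}}
 \|F\|_{L^p(\od \R^n)}\, \|G\|_{L^{p'}(\od \R^n)}
\]
such that, for all $x \in \R^n$ and $\psi \in \mathcal{T}_x$,
\begin{equation}\label{eq:size}
 \iint |F(y,z)|\, |G(x,z)|\, \rho^s\, |\psi(y)-\psi(z)|\ d\mu(y,z)
 \aleq H(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega(\rho) := \min\{\rho^s,\rho^{s-1}\}$. We claim that every
$\psi \in \mathcal{T}_x$ satisfies
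\begin{equation}\label{eq:kernel}
 \rho^s\, |\psi(y)-\psi(z)|
 \aleq |\psi(y)|\, \chi_{\{\rho<2\}} + \frac{\omega(\rho)}{|x-z|^n}.
\end{equation}
Indeed, whatever the value of $t$, we have $|\psi(w)| \leq |x-w|^{-n}$
and $|\nabla\psi(w)| \leq |x-w|^{-n-1}$. If $\rho < 2$, then
$\rho^s \leq 2\omega(\rho) \leq 2$, and \eqref{eq:kernel} follows from
the triangle inequality. If $\rho \geq 2$, then the segment $[y,z]$ has
distance at least $\frac12|x-z|$ from $x$. Therefore
$|\psi(y)-\psi(z)| \leq 2^{n+1}\rho^{-1}|x-z|^{-n}$, and
\eqref{eq:kernel} follows again.

By \eqref{eq:kernel}, the left-hand side of \eqref{eq:size} is
$\aleq I(x,\psi) + II(x)$, where
\begin{align*}
 I(x,\psi) &:= \int_{\R^n} |\psi(y)| \int_{\{z\,:\,\rho<2\}}
 |F(y,z)|\, |G(x,z)|\, \frac{dz}{|y-z|^n}\ dy,\\
 II(x) &:= \iint |F(y,z)|\, |G(x,z)|\,
 \frac{\omega(\rho)\ dy\, dz}{|x-z|^n\, |y-z|^n}.
\end{align*}

In $I$ we have $|y-z|^{-n} \leq 2^n |x-z|^{-n}$. So H\"older's
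inequality in $z$ gives
\[
 I(x,\psi) \aleq \|G\|_{p'}(x) \int_{\R^n} |\psi(y)|\, \|F\|_p(y)\, dy
 \aleq \|G\|_{p'}(x)\ \mathcal{M}\|F\|_p(x).
\]
By H\"older's inequality and \eqref{eq:HL}, the integral of the
right-hand side over $\R^n$ is
$\aleq p'\, \|F\|_{L^p(\od \R^n)} \|G\|_{L^{p'}(\od \R^n)}$.

To treat $II$, consider on $\R^{3n}$ the measure
\[
 d\nu := \frac{\omega(\rho)\ dx\, dy\, dz}{|x-z|^n\, |y-z|^n}.
\]
Polar coordinates centered at $z$ show that
\[
 \int_{\R^n} \frac{\omega(\rho)\, dx}{|x-z|^n}
 = \int_{\R^n} \frac{\omega(\rho)\, dy}{|y-z|^n}
 = |\mathbb{S}^{n-1}| \int_0^\infty \omega(r)\, \frac{dr}{r}
 = \frac{|\mathbb{S}^{n-1}|}{s(1-s)}.
\]
We apply H\"older's inequality with respect to $\nu$, and then integrate
out $x$ in the first factor and $y$ in the second:
\[
\begin{split}
 \int_{\R^n} II(x)\, dx
 &\leq \brac{\int |F(y,z)|^p\, d\nu}^{\frac1p}
       \brac{\int |G(x,z)|^{p'}\, d\nu}^{\frac1{p'}}\\
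 &= \frac{|\mathbb{S}^{n-1}|}{s(1-s)}\,
    \|F\|_{L^p(\od \R^n)}\, \|G\|_{L^{p'}(\od \R^n)}.
\end{split}
\]
Thus $H := \|G\|_{p'}\, \mathcal{M}\|F\|_p + II$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
H\"older's inequality shows that $F \cdot d_s g \in L^1(\R^n)$. Take $H$
from Lemma~\ref{la:size} with $G = d_s g$. For every $t>0$ the function
$\kappa_t(x-\cdot)/\|\kappa\|_{C^1}$ belongs to $\mathcal{T}_x$. Hence
\eqref{eq:parts} and \eqref{eq:size} give
\[
 \sup_{t>0} |\kappa_t * (F \cdot d_s g)(x)| \aleq H(x)
 \quad \text{for almost every } x \in \R^n.
\]
Integrating in $x$ we obtain \eqref{eq:hardy}, and \eqref{eq:bmo}
follows by \eqref{eq:duality}.
\end{proof}

\section{The localized estimate: Proof of Proposition~\ref{pr:local}}
\label{s:local}
Constants may now depend on $n$, $s$, and $p$. Passing to
$F(x_0+ry,x_0+rz)$, $r^{-s}g(x_0+ry)$, and $\varphi(x_0+ry)$ preserves
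the hypotheses and multiplies both sides of the claim by $r^{-n}$. So
let $x_0 = 0$ and $r=1$. We write $B(R) := B(0,R)$ and
\[
 N := \|F\|_{L^p(\od B(3))}\, \|d_s g\|_{L^{p'}(\od B(3))}.
\]
Fix $\eta \in C_c^\infty(B(2))$ with $0 \leq \eta \leq 1$ and $\eta = 1$
on $B(1)$, and set
\[
 f := \eta\,(F \cdot d_s g - \lambda), \qquad
 \lambda := \frac{\int \eta\ F \cdot d_s g}{\int \eta}.
\]
Then $\int f = 0$, and $|\lambda| + \|f\|_{L^1(\R^n)} \aleq N$ by
H\"older's inequality. For $\varphi \in C_c^\infty(B(1))$ we have
$\int \varphi\, F \cdot d_s g = \int \varphi f + \lambda \int \varphi$.
As in \cite{MS}, inequality \eqref{eq:duality} thus reduces the
proposition to
\begin{equation}\label{eq:localgoal}
 \|f\|_{\mathcal{H}^1(\R^n)} \aleq N.
\end{equation}

Let first $t \geq 1$. Since $f$ has mean zero and is supported in
$B(2)$,
\[
 |\kappa_t * f(x)|
 = \left|\int_{B(2)} \brac{\kappa_t(x-y)-\kappa_t(x)} f(y)\, dy\right|
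 \aleq t^{-n-1} N.
\]
Moreover, $\kappa_t * f(x) = 0$ unless $1+|x| \leq t+3 \leq 4t$. Hence
\begin{equation}\label{eq:larget}
 \sup_{t \geq 1} |\kappa_t * f(x)| \aleq (1+|x|)^{-n-1}\, N.
\end{equation}

Now let $t<1$. Then $\kappa_t * f$ vanishes outside $B(3)$. For
$x \in B(3)$ put $\psi := \eta\, \kappa_t(x-\cdot)$, which belongs to
$\mathcal{T}_x$ after division by a dimensional constant. Let
$D := (B(3) \times \R^n) \cup (\R^n \times B(3))$. We have $(x,z) \in D$
for all $z$, and $\psi(y)-\psi(z) = 0$ for $(y,z) \notin D$. So the
right-hand side of \eqref{eq:parts} is unchanged if $F$ and $d_s g$ are
replaced by $\chi_D F$ and $\chi_D\, d_s g$. Lemma~\ref{la:size},
applied to these two fields, provides $H$ with
$\|H\|_{L^1(\R^n)} \aleq N$ and
\begin{equation}\label{eq:smallt}
 \sup_{0<t<1} |\kappa_t * f(x)|
 \aleq \brac{H(x) + |\lambda|} \chi_{B(3)}(x)
 \quad \text{for almost every } x \in \R^n.
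\end{equation}
Integrating \eqref{eq:larget} and \eqref{eq:smallt} gives
\eqref{eq:localgoal}. \qed

\end{document}
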